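\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal C}
\newcommand{\w}{\mathfrak w}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\ }
\allowdisplaybreaks

\begin{document}
\title[The thin-film equation with Lipschitz data]{The thin-film equation in the perfect-wetting regime: Lipschitz data, analyticity, and the range $0<n<3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the thin-film equation $h_t+(h^nh_{zzz})_z=0$ with zero contact angle. For every $n\in(0,3)\setminus\{\frac32\}$ we prove global well-posedness and stability for initial data that are, in von Mises coordinates, small Lipschitz perturbations of the stationary parabola ($n<\frac32$) or of the traveling wave ($n>\frac32$). For nonlinear mobilities this was left open by Gnann and Wisse, who treated $n\in(1,3)\setminus\{\frac32\}$ and data that are small in a weighted space of high regularity. Our solutions are unique among all classical solutions with small Lipschitz norm. For positive times they are analytic in $(t,x,x^\beta)$ up to the contact line $x=0$, where $\beta$ is the leading singular exponent. At $n=\frac32$ the Lipschitz theory fails: generic small perturbations of the parabola admit no solution that stays close to it, on any time interval. For this exponent we prove local well-posedness near a logarithmically corrected profile instead. The main new ingredient is a resolvent estimate that requires no coercivity.
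\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Free-Boundary Problem}
For a mobility exponent $0<n<3$, we look for a film height $h(t,z)$ and a contact line $Z_0(t)$ such that
\begin{subequations}\label{TFE}
\begin{align}
h_t+(h^nh_{zzz})_z&=0&&\text{for }t>0,\ z>Z_0(t),\label{TFEa}\\
h=h_z&=0&&\text{for }t>0,\ z=Z_0(t),\label{TFEb}\\
\lim_{z\downarrow Z_0(t)}h^{n-1}h_{zzz}&=\dot Z_0(t)&&\text{for }t>0.\label{TFEc}
\end{align}
\end{subequations}
This is the lubrication model for a viscous liquid that wets its substrate completely. The exponent $n=1$ arises in the Hele-Shaw cell, and $n=2$ corresponds to Navier slip. With
\[
\nu:=\min\{2,\tfrac3n\},\qquad V:=\nu(\nu-1)(\nu-2),
\]
the function $(z-Vt)_+^\nu$ solves \eqref{TFE}. It is stationary for $n\le\frac32$ and an advancing wave for $n>\frac32$.

For $n=1$, perturbations of this solution were studied by Giacomelli, Kn\"upfer, and Otto \cite{GKO}. John \cite{John} then showed, in any dimension, that smallness in the Lipschitz norm suffices; see Seis \cite{Seis} for droplets. For nonlinear mobilities, Giacomelli, Gnann, Kn\"upfer, and Otto \cite{GGKO} proved well-posedness for $n$ in an interval around $2$, and Gnann and Petrache \cite{GP} treated $n=2$ on a two-dimensional substrate. The closest earlier result is that of Gnann and Wisse \cite{GW}, who reached $n\in(1,3)\setminus\{\frac32\}$ by maximal $L^p$-regularity. Their data have to be small in two weighted interpolation norms with more than eight derivatives, and their solutions have a two-term expansion at the contact line. For $n=2$, Gnann \cite{G16} obtained expansions of any finite order. His smallness condition depends on the order, so that convergence of the series remained open. Recently, Taranets and Chugunova \cite{TC} proved a non-perturbative uniqueness theorem for periodic weak solutions, under pointwise conditions on $hh_{zz}/h_z^2$ near the contact points. It does not address existence.

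The paper \cite{GW} leaves open whether smallness of $\|\partial_z(h^{(0)})^{1/\nu}-1\|_{L^\infty(\{h^{(0)}>0\})}$ alone implies well-posedness. It also expects higher regularity for general $n$, anticipates an extension to $\frac12<n\le1$, and excludes $n=\frac32$. We show that the answer to the first question is positive for all $n\in(0,3)\setminus\{\frac32\}$, with a convergent expansion at the contact line (Theorem~\ref{thm:main}), and negative for $n=\frac32$ (Theorem~\ref{thm:ill}). Theorem~\ref{thm:log} provides a well-posedness result for this last exponent.

\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $n$ and on indicated parameters. We set $D:=x\partial_x$ and $\ip fg:=\int_0^\infty fg\,\frac{\mathrm dx}x$. The symbol $I$ stands for $(0,T]$ or $(0,\infty)$. We fix a real cut-off $\eta\in C^\infty_{\rm c}([0,\infty))$ with $\eta=1$ near $0$.

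\subsection{Outline}
In \S\ref{sec:setting} we fix the free boundary and state the results. The linear problem is treated in \S\ref{sec:linear}. Theorem~\ref{thm:main} is proved in \S\ref{sec:nonlinear}, and the two theorems on $n=\frac32$ are proved in \S\ref{sec:resonant}. We close with remarks in \S\ref{sec:conclusion}.

\section{Setting and Main Results}\label{sec:setting}

\subsection{Derivation of the Nonlinear Cauchy Problem}
As in \cite{GGKO,GW}, we use the von Mises transform $h(t,Z(t,y))=y^\nu$, $y>0$. Put
\[
m:=4-n\nu,\qquad x:=m^{-4}y^m,\qquad H:=Z_y^{-1}=\partial_zh^{1/\nu},\qquad v:=Z_y-1.
\]
The unknown of \cite{GW} is $u=H-1=-v/(1+v)$. We prefer $v$ because its equation is in divergence form. From $\partial_z=H\partial_y$ and $y\partial_y=mD$ we get
\begin{equation}\label{vel}
h^{n-1}h_{zzz}=\nu y^{1-m}H(mD+\nu-2)H(mD+\nu-1)H=V-\nu m^2y^{1-m}\G(v),
\end{equation}
where operators act on everything to their right, and
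\begin{align*}
\G(v)&:=q(D)\Phi(v)+(1+v)^{-5}(Dv)^2,\qquad\Phi(v):=\tfrac13\big(1-(1+v)^{-3}\big),\\
q(\zeta)&:=\zeta^2+\tfrac{3\nu-4}m\zeta+\tfrac{3(\nu-1)(\nu-2)}{m^2}=:(\zeta-a)(\zeta-b),\qquad a<b.
\end{align*}
Set $A:=\frac{m-1-\nu}m$, $B:=\frac{m-1}m$, $Q(\zeta):=(\zeta-A)(\zeta-B)$, and $P:=Qq$. Equation \eqref{TFEa} means $h_zZ_t=(h^nh_{zzz})_z$, that is,
\begin{equation}\label{Zt}
Z_t=V-m^3y^{1-m}(D-A)\G(v).
\end{equation}
Differentiation in $y$ gives
\begin{equation}\label{eq}
\partial_tv+x^{-1}Q(D)\G(v)=0.
\end{equation}
This equation is invariant under $(t,x)\mapsto(\lambda t,\lambda x)$. Its linearization is $\partial_t+x^{-1}P(D)$, and $P$ is the polynomial $\mathfrak p$ of \cite{GW}.

For $n\le\frac32$ we have $m=4-2n$, $a=-\frac2m$, $b=0$, and $A-a=B=\frac{m-1}m$. For $n>\frac32$ we have $m=1$, $A=-\nu$, $B=0$, and
\[
q(-\nu)=(2-\nu)(3-\nu)>0,\quad q(1-\nu)=(\nu-1)(\nu-3)<0,\quad q(0)<0<q(1)=3(\nu-1)^2.
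\]
Hence in all cases, with $\beta:=\max\{b,B\}$,
\begin{equation}\label{roots}
a<0,\quad A<B,\quad\{b,B\}=\{0,\beta\},\quad0\le\beta<1,\quad|A-a|<1,
\end{equation}
and each of the equalities $\beta=0$ and $A=a$ holds exactly for $n=\frac32$. We fix
\[
0<\sigma<\min\{-a,1-\beta,\tfrac14\}\qquad\text{and, if }\beta>0,\qquad\tfrac\beta2<\alpha<\min\{\beta,\tfrac12\}.
\]

A \emph{solution} on $I$ with initial value $v^{(0)}\in L^\infty(0,\infty)$ is a smooth bounded function $v\colon I\times(0,\infty)\to(-1,\infty)$ that satisfies \eqref{eq}, converges weakly-$*$ to $v^{(0)}$ as $t\downarrow0$, and obeys
\begin{equation}\label{flux}
\lim_{x\downarrow0}x^{-A}\int_{t_1}^{t_2}\G(v)\dd t=0\qquad\text{for all }t_1,t_2\in I.
\end{equation}
By \eqref{vel}, condition \eqref{flux} says that no mass crosses the contact line. For $n>\frac12$ we have $A<0$, and Lemma~\ref{lem:interior} below shows that \eqref{flux} is then automatic if $\sup|v|$ is small.

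\subsection{Norms and Spaces}
For $p=(t,x)$ let
\[
\omega:=\frac x{x+t},\qquad\Lambda:=\Big(1+\frac xt\Big)^{1/4},\qquad v_p(\tau,\xi):=v\big(t+\tau x\Lambda^{-4},\,xe^{\xi/\Lambda}\big).
\]
We consider $v_p$ on $\K:=[-\frac14,0]\times[-\frac12,\frac12]$ and on $\K':=[-\frac12,0]\times[-1,1]$. The points represented by $\K'$ lie in $[\frac t2,t]\times[\frac xe,ex]$, so all our weights are comparable there. In these coordinates $D=\Lambda\partial_\xi$, and
\begin{equation}\label{lin}
\partial_tv+x^{-1}Q(D)\big(q(D)v+g\big)=0
\end{equation}
becomes
\begin{equation}\label{local}
\partial_\tau v_p+e^{-\xi/\Lambda}\Lambda^{-4}P(\Lambda\partial_\xi)v_p=-e^{-\xi/\Lambda}\Lambda^{-4}(Q(D)g)_p.
\end{equation}
This equation is parabolic, uniformly in $p$.

Let $|w|_0$ be the H\"older norm of exponent $\frac12$ on $\K$ for the distance $|\tau|^{1/4}+|\xi|$, and let $|w|_4:=|\partial_\tau w|_0+\sum_{k\le4}|\partial_\xi^kw|_0$. A prime denotes the same norms on $\K'$. For $v$ and for continuous $g$ we set
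\[
[v]_p:=|v_p-v(p)|_4,\qquad\{g\}_p:=\Lambda^{-2}|g(p)|+\Lambda^{-4}|(Q(D)g)_p|_0.
\]
The interior Schauder estimate \cite{Sol,Simon} states that bounded distributional solutions of \eqref{local} satisfy
\begin{equation}\label{schauder}
|v_p|_4\lesssim\sup_{\K'}|v_p|+\Lambda^{-4}|(Q(D)g)_p|_0'.
\end{equation}
Since $P(0)=0$, a constant may be subtracted from $v_p$ on both sides. A norm on $\K'$ is bounded by the supremum of the norms on $\K$ centered at the points of $\K'$. We use this covering argument without further comment.

For $\beta>0$, the complex Banach spaces $\mathcal X$ and $\mathcal Y$ of functions on $(0,\infty)^2$ are defined by
\[
\|v\|_{\mathcal X}:=\sup|v|+\sup_p\omega^{-\alpha}[v]_p,\qquad\|g\|_{\mathcal Y}:=\sup_p\omega^{-\alpha}\{g\}_p.
\]
For uniqueness we use weaker norms, built on the weight
\[
\w(t,x):=1+\Big(\frac{t+t_*}x\Big)^\sigma,\qquad t_*\ge0.
\]
No constant will depend on $t_*$.

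\subsection{The Main Results}
\subsubsection{Well-posedness, stability, and analyticity}
\begin{theorem}\label{thm:main}
Let $n\in(0,3)\setminus\{\frac32\}$. There are $\eps,\eps_0,c>0$ and $C<\infty$ such that the following holds whenever $\|v^{(0)}\|_\infty\le\eps$.
\begin{enumerate}
\item[(i)] There is a solution $v$ on $(0,\infty)$ with initial value $v^{(0)}$ and $\sup|v|\le C\|v^{(0)}\|_\infty\le\eps_0$. Every solution on any $I$ with the same initial value and with modulus at most $\eps_0$ is a restriction of $v$.
\item[(ii)] If $\tilde v$ belongs to a second such datum, then $\sup|v-\tilde v|\le C\|v^{(0)}-\tilde v^{(0)}\|_\infty$. If moreover $v^{(0)}-\tilde v^{(0)}\to0$ as $x\to\infty$, then $\|v(t)-\tilde v(t)\|_\infty\to0$ as $t\to\infty$.
\item[(iii)] For each $t_0>0$ there is a holomorphic function $\bar v$ on $\{|\tau-1|,|x_1|,|x_2|<c\}\subset\C^3$, bounded by $C\|v^{(0)}\|_\infty$, such that
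\[
v(t,x)=\bar v\big(t/t_0,\,x/t_0,\,(x/t_0)^\beta\big)
\]
wherever the right-hand side is defined.
\item[(iv)] For $j\ge0$ and $k\ge1$,
\[
|t^j\partial_t^jv|+\omega^{-\beta}\Lambda^{-k}|t^j\partial_t^jD^kv|\lesssim_{j,k}\|v^{(0)}\|_\infty.
\]
\end{enumerate}
\end{theorem}

\subsubsection{The resonant exponent}
For $n=\frac32$, let $\mathcal D_T$ be the set of those $v^{(0)}\in L^\infty$ that admit a solution on $(0,T]$ with $\sup|v|\le\eps_0$.

\begin{theorem}\label{thm:ill}
Let $n=\frac32$. There are $\eps_0>0$ and $f\in C_{\rm c}^\infty((0,\infty))$ such that, for every $T>0$, each line $v^{(0)}+\R f(\cdot/T)$ meets $\mathcal D_T$ in at most one point. In particular, $sf(\cdot/T)\notin\mathcal D_T$ for all $s\ne0$. The set $\bigcup_{T>0}\mathcal D_T$ is meagre in $L^\infty$.
\end{theorem}

The obstruction is that the contact line of such a solution cannot move. A moving contact line carries a logarithmic correction, known for source-type solutions from \cite{BPW}. We therefore introduce
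\[
L(x):=\log(1+\tfrac1x),\qquad F_*:=1+\delta L,\qquad H^{(0)}:=(1+v^{(0)})^{-1}.
\]

\begin{theorem}\label{thm:log}
Let $n=\frac32$. There are $\eps,\eps_0,T>0$ with the following property. If $0<\delta\le\eps$ and $\|(H^{(0)})^3-F_*\|_\infty\le\eps\delta$, then exactly one solution on $(0,T]$ with initial value $v^{(0)}$ satisfies $\sup|F_*^{1/3}H^{-1}-1|\le\eps_0$. It yields a classical solution of \eqref{TFE} with $|\dot Z_0+\frac43\delta|\le\frac13\delta$ and
\[
h(t,Z_0(t)+r)=\big(\tfrac34|\dot Z_0(t)|\log\tfrac1r\big)^{2/3}r^2\,(1+o(1))\qquad\text{as }r\downarrow0.
\]
\end{theorem}

\subsubsection{Discussion}
The data in Theorem~\ref{thm:main} need not have any derivative, nor a limit at $0$ or $\infty$. The data of \cite{GW} are small in $L^\infty$ and vanish at infinity, so (i) and (ii) contain the existence, uniqueness, and asymptotic stability assertions of that paper. We do not reprove its weighted $L^p$ bounds. In contrast to \cite{GW,John}, our uniqueness class involves no bound on derivatives of $v$. Part (iii) gives a convergent series in the powers $x^{j+k\beta}$, which settles the question left in \cite{G16}. Convergent expansions of this type were known for source-type solutions \cite{GGO,BGK}.

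\subsubsection{Transformation into the original variables}
Let $v$ be as in Theorem~\ref{thm:main}. We shall see in \eqref{Gexp} that $\G(v)=c_B(t)x^B+O(x/t)$ for $x\le t$, also after applying $D$, with $c_B$ analytic and $|c_B(t)|\lesssim\|v^{(0)}\|_\infty t^{-B}$. As $m(B-A)=\nu$, the right-hand sides of \eqref{vel} and \eqref{Zt} have the same limit at $y=0$, namely
\[
\dot Z_0(t):=V-\nu m^{2-4B}c_B(t).
\]
This is integrable at $t=0$. Given $Z_0(0)$, define $Z:=Z_0+\int_0^y(1+v)\dd y'$. Then \eqref{Zt} holds, since it holds at $y=0$ and after differentiation in $y$. Thus $h$ solves \eqref{TFE} classically and attains its initial value locally uniformly. Its contact line is real analytic for $t>0$.

\section{Maximal Regularity for the Linear Problem}\label{sec:linear}
Throughout this section $0<n<3$ is arbitrary. We encode the flux condition through the test functions
\[
\mathcal T:=C_{\rm c}^\infty((0,\infty))+\C\,x^{-A}\eta.
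\]
For $\varphi\in\mathcal T$, both $Q(-D)\varphi$ and $P(-D)\varphi$ have compact support in $(0,\infty)$. A \emph{weak solution} of \eqref{lin} on $I$ with data $(v^{(0)},g)$ is a measurable function $v$, bounded by a multiple of $1+((1+t)/x)^\sigma$, such that
\begin{equation}\label{weak}
\ip{x(v(t)-v^{(0)})}\varphi+\int_0^t\big(\ip v{P(-D)\varphi}+\ip g{Q(-D)\varphi}\big)\dd t'=0
\end{equation}
for all $t\in I$ and $\varphi\in\mathcal T$. If $q(0)\ne0$, then $B=0$ and $\ip1{Q(-D)\varphi}=0$. Hence adding to $g$ a term $q(0)c(t)$ never changes \eqref{weak}.

\subsection{Behavior at the Contact Line}
If $f=O(x^\kappa)$ at $0$ with $\kappa>\gamma$, then
\[
\I_\gamma f(x):=\int_0^1s^{-\gamma}f(sx)\,\frac{\mathrm ds}s
\]
is $O(x^\kappa)$ and satisfies $(D-\gamma)\I_\gamma f=f$. Put $\I_q:=\I_a\I_b$, $\I_Q:=\I_A\I_B$, and $\I_P:=\I_q\I_Q$. Let $e_\beta:=x^\beta$ if $\beta>0$, and $e_0:=\log x$.

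\begin{lemma}\label{lem:ode}
Let $f$ be locally bounded on $(0,\infty)$, with $|f|\le x^{-\sigma}$ on $(0,1)$.
\begin{enumerate}
\item[(a)] If $Q(D)G=xf$, then $G=c_Ax^A+c_Bx^B+\I_Q(xf)$. The last term and its $D$-derivative are $O(x^{1-\sigma})$. The following are equivalent: $c_A=0$; $x^{-A}G\to0$ as $x\downarrow0$; $\ip G{Q(-D)\varphi}=\ip{xf}\varphi$ for all $\varphi\in\mathcal T$.
\item[(b)] If $P(D)\phi=xf$, $|\phi|\le x^{-\sigma}$ on $(0,1)$, and $x^{-A}q(D)\phi\to0$ as $x\downarrow0$, then
\[
\phi=c_0+c_1e_\beta+\I_P(xf),\qquad|c_0|+|c_1|\lesssim1.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The integrals converge because $1-\sigma>\beta$, and the representation of $G$ follows. Integration by parts gives
\[
\ip{Q(D)G}{x^{-A}\eta}-\ip G{Q(-D)(x^{-A}\eta)}=-\lim_{x\downarrow0}x^{-A}(D-B)G=(B-A)c_A,
\]
which proves (a). In (b), part (a) shows that $\phi-\I_P(xf)$ lies in the kernel of $(D-B)q(D)$. This kernel is spanned by $x^a$, $1$, and $e_\beta$, and $x^a$ is excluded since $a<-\sigma$. The coefficients are bounded by the values on $(\frac12,1)$.
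\end{proof}

\subsection{Resolvent Equation}
Here $\omega$ and $\Lambda$ are evaluated at $t=1$. For $-\sigma\le\kappa\le\frac12$ let $W_\kappa:=\omega^{-\sigma}(1+x)^{\kappa-1/2}$, which is a decreasing function of $x$. The Laplace transform of \eqref{weak} has the form
\begin{equation}\label{res}
\lambda\ip{x\phi}\varphi+\ip\phi{P(-D)\varphi}=\ip{xf}\varphi-\ip g{Q(-D)\varphi}\qquad\text{for all }\varphi\in\mathcal T.
\end{equation}

We use a classical fact on exponential dichotomies \cite{Coppel}, \cite[Lemma~4.2]{Palmer}. Let $M$ be a continuous matrix function on $\R$ with limits at $\pm\infty$. Suppose that these limits have no imaginary eigenvalues and equally many eigenvalues of positive real part. Then bounded solutions of $U'=MU$ decay exponentially at both ends. If $U=0$ is the only one, then $\partial_s-M\colon W^{1,\infty}(\R)\to L^\infty(\R)$ is invertible, and its inverse is an integral operator.

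\begin{proposition}\label{prop:res}
Let $\lambda\in\C\setminus(-\infty,0]$ and $|f|+\Lambda^{-2}|g|\le W_\kappa$. Then \eqref{res} has exactly one solution $\phi=R_\lambda(f,g)$ with $\phi/W_{1/2}$ bounded. It is holomorphic in $\lambda$, and $|\phi|\le C(\kappa,\lambda)W_\kappa$ with $C$ locally bounded in $\lambda$.
\end{proposition}
\begin{proof}
\step{Reduction to a first-order system}
By Lemma~\ref{lem:ode}, \eqref{res} is equivalent to
\[
q(D)\phi=G-g,\qquad Q(D)G=x(f-\lambda\phi),\qquad x^{-A}G\to0\ \text{ as }x\downarrow0.
\]
The idea is to give $\phi$ and $G$ different weights. Choose $\mu$ with $\max\{A,-\sigma\}<\mu<B$. Define $s\in\R$ by $\mathrm ds=\Lambda\,\mathrm dx/x$, and set
\[
U:=\Lambda^{2-4\kappa}\big(\omega^\sigma\phi,\ \omega^\sigma\Lambda^{-1}D\phi,\ \omega^{-\mu}\Lambda^{-2}G,\ \omega^{-\mu}\Lambda^{-3}DG\big).
\]
The two differential equations become
\[
\partial_sU-M_\lambda U=\Lambda^{2-4\kappa}\big(0,-\omega^\sigma\Lambda^{-2}g,0,\omega^{1-\mu}f\big),
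\]
where
\begin{align*}
M_\lambda={}&\begin{pmatrix}0&1&0&0\\-ab\Lambda^{-2}&(a+b)\Lambda^{-1}&\omega^{\sigma+\mu}&0\\0&0&0&1\\-\lambda\omega^{1-\mu-\sigma}&0&-AB\Lambda^{-2}&(A+B)\Lambda^{-1}\end{pmatrix}\\
&+\Lambda^{-5}\operatorname{diag}(\sigma,\sigma,-\mu,-\mu)+\tfrac\omega{4\Lambda}\operatorname{diag}(2-4\kappa,1-4\kappa,-4\kappa,-1-4\kappa).
\end{align*}
Since $0<\sigma+\mu<1$, the right-hand side is bounded, and the limit of $M_\lambda$ at $-\infty$ is block diagonal. Its eigenvalues are $a+\sigma<0<b+\sigma$ and $A-\mu<0<B-\mu$. The eigenvalues at $+\infty$ are the fourth roots of $-\lambda$, two on each side of the imaginary axis.

\step{Injectivity}
Let $U$ be a bounded solution with $f=g=0$. It decays exponentially in $x^{1/4}$ as $x\to\infty$. The Mellin transforms $\hat\phi(\zeta):=\ip\phi{x^{-\zeta}}$ and $\hat G(\zeta)$ are therefore holomorphic for $\operatorname{Re}\zeta<-\sigma$ and $\operatorname{Re}\zeta<\mu$, respectively, and bounded on closed vertical strips in these half-planes. For $\operatorname{Re}\zeta<-\sigma$ we have
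\[
\hat G(\zeta)=q(\zeta)\hat\phi(\zeta),\qquad P(\zeta)\hat\phi(\zeta)=-\lambda\hat\phi(\zeta-1).
\]
Consider
\begin{align*}
\Pi(\zeta)&:=\frac{\lambda^{-\zeta}\hat\phi(\zeta)}{\Gamma(a-\zeta)\Gamma(b-\zeta)\Gamma(A-\zeta)\Gamma(B-\zeta)}\\
&\phantom{:}=\frac{\lambda^{-\zeta}\hat G(\zeta)}{\Gamma(a+1-\zeta)\Gamma(b+1-\zeta)\Gamma(A-\zeta)\Gamma(B-\zeta)}.
\end{align*}
Then $\Pi(\zeta-1)=-\Pi(\zeta)$. So $\Pi$ extends to an entire function with a Fourier series $\sum_{k\text{ odd}}c_ke^{i\pi k\zeta}$. By Stirling's formula, on a strip of width one,
\[
|\Pi(\zeta)|\le C(1+|\operatorname{Im}\zeta|)^Ce^{(2\pi+|\arg\lambda|)|\operatorname{Im}\zeta|}.
\]
As $|\arg\lambda|<\pi$, only $k=\pm1$ can occur. Unless $\Pi=0$, its zeros are thus simple and differ by integers.

The first formula for $\Pi$ shows $\Pi(a)=0$, because $a<-\sigma$, and this zero is double if $A=a$. The second shows $\Pi(A)=0$, because $A<\mu$. Since $|A-a|<1$, we conclude that $\Pi=0$, and so $U=0$.

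\step{Conclusion}
The operator $\partial_s-M_\lambda$ is invertible and affine in $\lambda$, so its inverse is holomorphic. A bounded $U$ gives $|\phi|\le CW_\kappa$ and $G=O(x^\mu)=o(x^A)$. This proves existence and the estimate.

For uniqueness, let $f=g=0$ and $|\phi|\le W_{1/2}$, and form $U$ with $\kappa=\frac12$. Lemma~\ref{lem:ode} gives $D\phi=O(x^{-\sigma})$ and $G,DG=O(x^B)$, so $U$ is bounded for $x\le1$. For $x\ge1$, the bounded function $\phi$ solves a fourth-order equation in $s$ with bounded coefficients and leading coefficient one. Its derivatives are therefore bounded. Hence $U$ is bounded, and $U=0$.
\end{proof}

\subsection{Smoothing Estimates}
Let $\Sigma$ be the upward oriented contour made of the rays $\{|\lambda|\ge1,\ \arg\lambda=\pm\frac{3\pi}4\}$ and the arc of the unit circle through $1$ that joins them. Define
\[
E(t)(f,g):=\frac1{2\pi i}\int_{\Sigma/t}e^{\lambda t}R_\lambda(f,g)\dd\lambda.
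\]

\begin{lemma}\label{lem:smooth}
Let $-\sigma\le\kappa\le\frac12$, and assume one of the following:
\begin{itemize}
\item $f=0$, $|g|\le x^\kappa$, and $N(t):=t^{-1/2}$;
\item $g=0$, $|f|\le x^{\kappa-1/2}$ with $\kappa\ge\frac12-\sigma$, and $N(t):=1$.
\end{itemize}
Then $\phi(t):=E(t)(f,g)$ satisfies
\begin{gather}
|\phi(t,x)|\lesssim_\kappa N(t)(t+x)^{\kappa-1/2}(1+t/x)^{\sigma/2},\label{s1}\\
\ip{x\phi(t)}\varphi+\int_0^t\ip\phi{P(-D)\varphi}\dd t'=\ip{xf}\varphi-\ip g{Q(-D)\varphi}\qquad\text{for }\varphi\in\mathcal T.\label{s2}
\end{gather}
If $\beta>0$, then also
\begin{equation}\label{s3}
|\phi|+t|\partial_t\phi|+\mathbf 1_{\{x\le t\}}(t/x)^\beta|D\phi|\lesssim_\kappa N(t)t^{\kappa-1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Rescaling $x$ by $|\lambda|$ in Proposition~\ref{prop:res} gives, for $|\arg\lambda|\le\frac{3\pi}4$,
\[
|R_\lambda(f,g)(x)|\lesssim_\kappa N(|\lambda|^{-1})\,|\lambda|^{-\kappa-1/2}\,W_\kappa(|\lambda|x).
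\]
By Cauchy's theorem the contour may be kept fixed when differentiating in $t$. As $W_\kappa$ decreases,
\begin{equation}\label{s0}
t^j|\partial_t^j\phi|\lesssim_\kappa N(t)t^{\kappa-1/2}W_\kappa(x/t)\qquad\text{for }j=0,1,2.
\end{equation}
In the same way, $\frac1{2\pi i}\int_{\Sigma/t}\lambda^{-1}e^{\lambda t}R_\lambda(f,g)\dd\lambda$ is $O(t^{1/2})$ as $t\downarrow0$, locally uniformly in $x>0$. It therefore equals $\int_0^t\phi\dd t'$. Multiplying \eqref{res} by $\lambda^{-1}e^{\lambda t}$ and integrating yields \eqref{s2}.

For $x\ge t$, estimates \eqref{s1} and \eqref{s3} follow from \eqref{s0}. For $x\le t$ we may assume $t=1$ by scaling. Differentiating \eqref{s2} shows that $P(D)\partial_t^j\phi=-x\partial_t^{j+1}\phi$, together with the flux condition of Lemma~\ref{lem:ode}. By \eqref{s0}, part (b) of that lemma applies to $\phi$ and $\partial_t\phi$. It gives \eqref{s3} if $\beta>0$, and $|\phi|\lesssim1+|\log x|$ in all cases. This implies \eqref{s1}.
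\end{proof}

\subsection{Parabolic Maximal Regularity}
\begin{proposition}\label{prop:mr}
If the right-hand side of
\begin{equation}\label{mr1}
\sup_p\w^{-1}|v_p|_4\lesssim\|v^{(0)}/\w(0,\cdot)\|_\infty+\sup_p\w^{-1}\{g\}_p
\end{equation}
is finite, the suprema being taken over $I\times(0,\infty)$, then \eqref{lin} has a unique weak solution $v=\mathcal S(v^{(0)},g)$ on $I$, and \eqref{mr1} holds. If $n\ne\frac32$ and $I=(0,\infty)$, then also
\begin{equation}\label{mr2}
\|v\|_{\mathcal X}\lesssim\|v^{(0)}\|_\infty+\|g\|_{\mathcal Y}.
\end{equation}
\end{proposition}
\begin{proof}
\step{Uniqueness}
Let $v$ be a weak solution with zero data. If $I=(0,T]$, extend it by $E(t-T)(v(T),0)$; by \eqref{s1} and \eqref{s2} the result is a weak solution on $(0,\infty)$. For $\lambda>0$, its Laplace transform solves \eqref{res} with $f=g=0$ and is bounded by a multiple of $W_{1/2}$. It vanishes by Proposition~\ref{prop:res}, and so $v=0$.

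\step{Existence and proof of \eqref{mr1}}
We normalize the right-hand side to $1$ and set
\begin{equation}\label{duhamel}
v(t):=E(t)(v^{(0)},0)+\int_0^tE(t-t')(0,g(t'))\dd t'.
\end{equation}
Fix $t$ and let $\Theta:=(t+t_*)^\sigma$. Then $|v^{(0)}|\le1+\Theta x^{-\sigma}$. Distinguishing $x\le t'$ from $x>t'$, we find
\[
|g(t',x)|\lesssim\Theta x^{-\sigma}+t'^{-1/2}\big(\Theta x^{1/2-\sigma}+x^{1/2}\big)\qquad\text{for }t'\le t.
\]
Split $v^{(0)}$ and $g$ accordingly, and apply \eqref{s1} with $\kappa=-\sigma,\frac12-\sigma,\frac12$. This gives
\begin{align*}
|v(t,x)|\lesssim{}&\Theta x^{-\sigma/2}\int_0^\infty\tau^{-1/2}(\tau+x)^{-(1+\sigma)/2}\dd\tau\\
&+\big(\Theta x^{-\sigma}+(1+t/x)^{\sigma/2}\big)\Big(1+\int_0^t(t-t')^{-1/2}t'^{-1/2}\dd t'\Big)\lesssim\w(t,x).
\end{align*}
Identity \eqref{weak} follows from \eqref{s2} and Fubini's theorem, and \eqref{schauder} completes the proof of \eqref{mr1}.

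\step{Proof of \eqref{mr2}}
With the same normalization, $|g(t',x)|\lesssim(x/t')^\alpha+(x/t')^{1/2}$. By \eqref{s3}, the integrand of \eqref{duhamel} is bounded by a multiple of
\[
k(t,t'):=(t-t')^{\alpha-1}t'^{-\alpha}+(t-t')^{-1/2}t'^{-1/2}.
\]
Hence $|v|\lesssim1$. In view of \eqref{schauder}, it remains to bound the oscillation of $v_p$ on $\K'$ by $C(x/t)^\alpha$ when $8x<t$. The points involved lie in $[t-\frac x2,t]\times[\frac xe,ex]$.

By \eqref{s3}, the first term of \eqref{duhamel} oscillates by at most $C(x/t)^\beta$. For $t'\ge t/2$ we have $k\lesssim(t-t')^{\alpha-1}t^{-\alpha}$. So the times $t'>t-4x$ contribute at most $C(x/t)^\alpha$ at each point. For $t'<t-4x$, the derivative bounds in \eqref{s3} show that the integrand oscillates by at most $C(x/(t-t'))^\beta k(t,t')$. Finally, since $\alpha<\beta$,
\[
\int_0^{t-4x}\Big(\frac x{t-t'}\Big)^\beta k(t,t')\dd t'\lesssim\Big(\frac xt\Big)^\beta+t^{-\alpha}x^\beta\int_{4x}^\infty\tau^{\alpha-\beta-1}\dd\tau\lesssim\Big(\frac xt\Big)^\alpha.\qedhere
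\]
\end{proof}

\section{The Nonlinear Problem}\label{sec:nonlinear}

\subsection{Nonlinear Estimates}
Equation \eqref{eq} is \eqref{lin} with $g=\N(v):=\G(v)-q(D)v$. Both $\N(v)-q(0)(\Phi(v)-v)$ and $Q(D)\N(v)$ are finite sums of terms
\begin{equation}\label{terms}
c(v)\,D^{k_1}v\cdots D^{k_l}v,\qquad l\ge1,\quad k_i\ge1.
\end{equation}
Here $\sum k_i\le2$ in the first case and $\sum k_i\le4$ in the second, $c$ is holomorphic in the unit disc, and $c(0)=0$ if $l=1$. Since $D=\Lambda\partial_\xi$ and $\Lambda\ge1$, it follows that
\begin{equation}\label{lip}
\{\N(v)-\N(\tilde v)\}_p\lesssim(|v_p|_4+|\tilde v_p|_4)\,|(v-\tilde v)_p|_4
\end{equation}
whenever the first factor is small.

The next two statements hold for all $0<n<3$ and all sufficiently small $\eps_0$, with constants independent of $\eps_0$.

\begin{lemma}\label{lem:interior}
If $v$ is a solution with $\sup|v|\le\eps_0$, then $|v_p|_4\lesssim\sup|v|$ for all $p$, and $v=\mathcal S(v^{(0)},\N(v))$.
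\end{lemma}
\begin{proof}
Fix $p$, and let $d$ denote the parabolic distance to the parabolic boundary of $\K'$. Consider all functions
\[
w(\tau,\xi)=v_p(\tau_0+r^4\tau,\xi_0+r\xi),\qquad(\tau_0,\xi_0)\in\K',\quad0<r\le\tfrac14d(\tau_0,\xi_0),
\]
and let $K$ be the supremum of their norms $|w|_4$. It is finite because $v$ is smooth. Covering by cylinders of half the size gives $|w|_4'\lesssim K$.

Each $w$ solves an equation of the form \eqref{local}, with $\Lambda/r$ in place of $\Lambda$. We use the standard interpolation inequalities, which bound a H\"older norm of order $\gamma\le\frac92$ by $C\|w\|_\infty^{1-2\gamma/9}(|w|_4')^{2\gamma/9}$. In the $|\cdot|_0'$ norm of a term \eqref{terms}, the orders add up to at most $\frac92$, and the term is at least quadratic. So this norm is at most $C\|w\|_\infty|w|_4'$. Now \eqref{schauder} gives $K\le C\sup|v|+C\eps_0K$, and the first claim follows.

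Apply Lemma~\ref{lem:ode}(a) to $\int_{t_1}^{t_2}\G(v)\dd t$. By \eqref{flux}, we obtain \eqref{weak} between the times $t_1$ and $t_2$. We may let $t_1\downarrow0$, because $|\N(v)|\lesssim\Lambda^2$ and $\mathcal T\subset L^1(\mathrm dx)$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $v,\tilde v$ be solutions on $I$ with modulus at most $\eps_0$, and let $e:=v-\tilde v$. Then
\[
\sup_p\w^{-1}\Big(|e_p|_4+\eps_0^{-1}\{\N(v)-\N(\tilde v)\}_p\Big)\lesssim\|e^{(0)}/\w(0,\cdot)\|_\infty.
\]
\end{lemma}
\begin{proof}
The left-hand side is finite by Lemma~\ref{lem:interior}, as $\w\ge1$. Insert \eqref{lip} into \eqref{mr1} and absorb the term carrying the factor $\eps_0$.
\end{proof}

\subsection{Existence, Uniqueness, and Stability}\label{sec:fixed}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
Uniqueness is contained in Lemma~\ref{lem:compare}.

\step{Existence}
Every $v\in\mathcal X$ satisfies $|Dv|\le\omega^\alpha\Lambda\|v\|_{\mathcal X}$. It therefore has a continuous trace $v_0(t)$ at $x=0$, with $|v-v_0|\lesssim\omega^\alpha\|v\|_{\mathcal X}$. Put
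\[
\N_0(v):=\N(v)-q(0)(\Phi(v_0)-v_0).
\]
By \eqref{terms}, $\N_0$ is a holomorphic map from a ball in $\mathcal X$ to $\mathcal Y$, with $\|\N_0(v)\|_{\mathcal Y}\lesssim\|v\|_{\mathcal X}^2$. Likewise, $v\mapsto q(D)v-q(0)v_0$ is bounded from $\mathcal X$ to $\mathcal Y$. To prepare the proof of analyticity we introduce a parameter $\theta\in\C$, an idea of Angenent \cite{Ang} that is also used in \cite{KL,John}. Consider
\[
v\longmapsto\mathcal S\Big(v^{(0)},\ (\theta-1)\big(q(D)v-q(0)v_0\big)+\theta\N_0(v)\Big).
\]
By \eqref{mr2} and Cauchy's estimate, this map is a contraction of a small ball in $\mathcal X$, provided that $|\theta-1|$ and $\|v^{(0)}\|_\infty$ are small. Its fixed point $v^\theta$ is holomorphic in $\theta$ and Lipschitz continuous in $v^{(0)}$, and $\|v^\theta\|_{\mathcal X}\lesssim\|v^{(0)}\|_\infty$.

For real $\theta$, the function $v^\theta$ is real and solves $\partial_tv^\theta+\theta x^{-1}Q(D)\G(v^\theta)=0$. It is smooth by interior Schauder theory. By \eqref{weak} and Lemma~\ref{lem:ode}(a), it attains $v^{(0)}$ and satisfies \eqref{flux}. Thus $v:=v^1$ is the required solution, and uniqueness gives
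\begin{equation}\label{theta}
v^\theta(t,x)=v(\theta t,x)\qquad\text{for real }\theta\text{ near }1.
\end{equation}

\step{Convergence}
Suppose that $e^{(0)}:=v^{(0)}-\tilde v^{(0)}$ vanishes at infinity. Given $\eps'>0$, choose $t_*$ so large that $|e^{(0)}|\le\eps'\w(0,\cdot)$. Let $0<r<1$ and $t\ge t_*$. Lemma~\ref{lem:compare} gives $|e(t,x)|\lesssim\eps'r^{-\sigma}$ for $x\ge rt$. For $x<rt$, the bound in $\mathcal X$ gives $|e(t,x)-e(t,rt)|\lesssim r^\alpha$. Hence
\[
\limsup_{t\to\infty}\|e(t)\|_\infty\lesssim\eps'r^{-\sigma}+r^\alpha.
\]
Let first $\eps'\to0$ and then $r\to0$.
\end{proof}

\subsection{Analyticity at the Contact Line}
We solve the equation sideways from $x=0$, on a domain that shrinks in $t$ as $x$ grows. This is a standard device for the Cauchy--Kovalevskaya theorem, see \cite{Walter}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) and (iv)]
By scaling, let $t_0=1$. Write $\eps_1:=\|v^{(0)}\|_\infty$.

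\step{An integral equation}
By \eqref{theta}, $v$ and its first four $D$-derivatives extend holomorphically to a fixed disc $|t-1|<3c_*$, where $c_*<\frac13$. Equation \eqref{eq} persists there. For $|t-1|<2c_*$ and $x\le1$, Cauchy's estimate and the bound in $\mathcal X$ give
\[
|v|+|\partial_tv|+x^{-\alpha}\big(|Dv|+|D^2v|\big)\lesssim\eps_1.
\]
Lemma~\ref{lem:ode}(a) yields $\G(v)=c_A(t)x^A+c_B(t)x^B-\I_Q(x\partial_tv)$, with holomorphic coefficients of size $O(\eps_1)$. By \eqref{flux}, the integral of $c_A$ over every real interval vanishes. So $c_A=0$, that is,
\begin{equation}\label{Gexp}
\G(v)=c_B(t)x^B-\I_Q(x\partial_tv).
\end{equation}

Let $w:=\Phi(v)$, and let $\Psi$ be the inverse of $\Phi$ near $0$. Then
\[
\G(v)=q(D)w+\mathcal K(w),\qquad\mathcal K(w):=\frac{(Dw)^2}{1-3w}=O(\eps_1^2x^{2\alpha}).
\]
Since $2\alpha>\beta$, the function $\phi:=w+\I_q\mathcal K(w)$ is well defined, and $q(D)\phi=\G(v)$. Lemma~\ref{lem:ode}(b) gives
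\begin{equation}\label{volterra}
w=c_0(t)+c_1(t)x^\beta-\I_P\big(x\partial_t\Psi(w)\big)-\I_q\mathcal K(w),
\end{equation}
where $c_0$ and $c_1$ are holomorphic and $O(\eps_1)$.

\step{Unfolding}
For small $\delta\in(0,1)$ define
\[
d(t):=c_*-|t-1|,\qquad\varrho:=\frac{\max\{|x_1|,|x_2|^{1/\beta}\}}{\delta\,d(t)},
\]
and let $\Omega:=\{(t,x_1,x_2)\in\C^3:d(t)>0,\ \varrho<1\}$. On $\Omega$ we interpret $D$ as $x_1\partial_{x_1}+\beta x_2\partial_{x_2}$ and set
\[
\I_\gamma f:=\int_0^1s^{-\gamma}f(t,sx_1,s^\beta x_2)\,\frac{\mathrm ds}s.
\]
On $\Omega':=\{(t,x,x^\beta)\in\Omega:x>0\}$ these operators agree with the previous ones.

Let $\mathcal B$ be the space of holomorphic functions on $\Omega$ with finite norm $\sup|w|+\sup\varrho^{-\alpha}|Dw|$. Let $\mathcal B'$ be the space with the same norm on $\Omega'$, where $w$ and $Dw$ are continuous, and holomorphic in $t$. Denote by $\mathcal Fw$ the right-hand side of \eqref{volterra}, with $x_1,x_2$ in place of $x,x^\beta$. The following estimates hold on both $\Omega$ and $\Omega'$.

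At any point, the disc in $t$ of radius $(1-\varrho)d(t)$ stays in the domain. Hence
\[
|x_1\partial_tf|\le\frac{\delta\varrho}{1-\varrho}\sup|f|.
\]
The substitution $(x_1,x_2)\mapsto(sx_1,s^\beta x_2)$ multiplies $\varrho$ by $s$. As $A,B<1$, we obtain
\[
|\I_Q(x_1\partial_tf)|\le\delta\varrho\sup|f|\int_0^1\!\!\int_0^1\frac{s_1^{-A}s_2^{-B}}{1-s_1s_2}\dd s_1\dd s_2\lesssim\delta\varrho\sup|f|.
\]
Moreover, $|f|\le\varrho^\kappa$ with $\kappa\in\{1,2\alpha\}$ implies $|\I_qf|+|D\I_qf|\lesssim\varrho^\kappa$.

On the ball of small radius $r$ in $\mathcal B$ or $\mathcal B'$, the map $\mathcal F$ therefore has Lipschitz constant at most $C(\delta+r)$, and $\|\mathcal F0\|\lesssim\eps_1$. Fix $\delta$ and $r$ small, and then decrease $\eps$. Then $\mathcal F$ is a contraction of both balls. Its fixed point $\bar w\in\mathcal B$ has norm $O(\eps_1)$ and restricts to a fixed point in $\mathcal B'$. The function $w$ is also a fixed point in the ball of $\mathcal B'$, by \eqref{volterra} and because $x\le\varrho$. So $w=\bar w$ on $\Omega'$, and $\bar v:=\Psi(\bar w)$ proves (iii).

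\step{Derivative bounds}
If $x/t$ is below a small constant, (iv) follows from (iii) by Cauchy's estimate, since $D^k\bar v$ vanishes at $x_1=x_2=0$ for $k\ge1$. Otherwise $\omega\gtrsim1$ and $x\Lambda^{-4}\gtrsim t$. Then (iv) follows from $|v_p|_4\lesssim\eps_1$ and the higher-order interior Schauder estimates.
\end{proof}

\section{The Resonant Exponent}\label{sec:resonant}
From now on $n=\frac32$. Then $x=y$, $q(\zeta)=Q(\zeta)=\zeta(\zeta+2)$, and, with $F:=H^3$,
\begin{equation}\label{G32}
\G(v)=-\tfrac12H\,D(D+2)H^2=-\tfrac13q(D)F+\tfrac19F^{-1}(DF)^2.
\end{equation}
We take $t_*=0$ in $\w$ unless stated otherwise.

\subsection{Failure of the Lipschitz Theory}
\begin{proof}[Proof of Theorem~\ref{thm:ill}]
\step{The contact line is pinned}
Let $v$ be a solution on $(0,T]$ with $\sup|v|\le\eps_0$. For $\frac12<\theta<1$ put $\tilde v(t):=v(\theta t)$. Then
\[
v-\tilde v=\mathcal S\big(0,\ \N(v)-\N(\tilde v)+(1-\theta)\G(\tilde v)\big).
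\]
As in Lemma~\ref{lem:compare}, we get $|v-\tilde v|\lesssim(1-\theta)\w$. Hence $t|\partial_tv|\lesssim\w$.

Fix $t$. By Lemma~\ref{lem:interior}, $\G(v)$ and $DH$ are bounded for $x\le t$. Lemma~\ref{lem:ode}(a) then gives $\G(v)=c(t)+O((x/t)^{1-\sigma})$ and $D\G(v)=O((x/t)^{1-\sigma})$. By \eqref{G32}, the integral
\[
\int_x^t\frac{\G(v)}H\,\frac{\mathrm dx'}{x'}=-\tfrac12\big[(D+2)H^2\big]_x^t
\]
stays bounded as $x\downarrow0$. Since $H$ is comparable to $1$, this forces $c(t)=0$. Consequently, no boundary term appears when \eqref{eq} is tested with $\eta$. In other words, the linear functional
\[
\ell_T(v^{(0)},v,g):=\ip{x(v(T)-v^{(0)})}\eta+\int_0^T\big(\ip v{P(-D)\eta}+\ip g{Q(-D)\eta}\big)\dd t
\]
vanishes at $(v^{(0)},v,\N(v))$.

\step{The linearized contact line moves}
The polynomial $P$ has a double root at $0$ and no positive root. So the Frobenius method gives a solution of $P(D)\psi_0+x\psi_0=0$ with $\psi_0=\log x+O(x|\log x|)$, where the expansion may be differentiated. Put $\psi:=\eta\psi_0$ and $f:=\psi+x^{-1}P(D)\psi\in C_{\rm c}^\infty((0,\infty))$. Then $\psi=R_1(f,0)$.

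By Proposition~\ref{prop:res}, $\psi$ is the Laplace transform at $\lambda=1$ of $\phi(t):=E(t)(f,0)$. The Laplace transform of $T\mapsto\ell_T(f,\phi,0)$ at $\lambda=1$ is thus
\[
-\ip{P(D)\psi}\eta+\ip\psi{P(-D)\eta}=\lim_{x\downarrow0}D(D+2)^2\psi=4.
\]
Hence $\ell_{T_1}(f,\phi,0)\ne0$ for some $T_1>0$.

\step{Conclusion}
Let $v,\tilde v$ be solutions on $(0,T_1]$ with modulus at most $\eps_0$ and with $v^{(0)}-\tilde v^{(0)}=sf$. Put $g:=\N(v)-\N(\tilde v)$. Lemma~\ref{lem:compare} gives $\{g\}_p\lesssim\eps_0|s|\w$. By \eqref{mr1}, the function $v-\tilde v-s\phi=\mathcal S(0,g)$ is bounded by $C\eps_0|s|\w$. Therefore
\[
0=\ell_{T_1}(sf,v-\tilde v,g)=s\big(\ell_{T_1}(f,\phi,0)+O(\eps_0)\big).
\]
If $\eps_0$ is small, then $s=0$. Replacing $f$ by $f(T_1\cdot)$ and using scaling, we get the claim on lines for every $T$. As $0\in\mathcal D_T$, the second claim follows.

In particular, $\mathcal D_T$ has empty interior. It is closed in $L^\infty$, because Lemma~\ref{lem:interior} gives local compactness of the solutions and \eqref{weak} passes to the limit. So $\bigcup_T\mathcal D_T=\bigcup_{k\ge1}\mathcal D_{1/k}$ is meagre.
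\end{proof}

\subsection{Well-Posedness near the Logarithmic Profile}
Since $\beta=0$, estimate \eqref{mr2} is not available. We replace it by an estimate with one additional time derivative. On $I=(0,T]$ define
\[
\|w\|_\sharp:=\sup_p\Big([w]_p+\w^{-1}|w(p)|+\w^{-1}|(t\partial_tw)_p|_4\Big),\qquad\|g\|_\flat:=\sup_p\Big(\{g\}_p+\w^{-1}\{t\partial_tg\}_p\Big).
\]
Integrating $Dw$ from $x=t$, we see that
\begin{equation}\label{loggrowth}
|w|\lesssim\|w\|_\sharp\big(1+\log^+(t/x)\big).
\end{equation}

\begin{lemma}\label{lem:log}
Let $w=\mathcal S(w^{(0)},g)$ and $K:=\|w^{(0)}\|_\infty+\|g\|_\flat$. Then $\|w\|_\sharp\lesssim K$. Moreover, $(D+2)(q(D)w+g)\to2c(t)$ as $x\downarrow0$, locally uniformly in $t>0$, with $|c(t)|\lesssim K$.
\end{lemma}
\begin{proof}
Let $K=1$. By \eqref{mr1}, $|w_p|_4\lesssim\w$. For $\frac12<\theta<1$, the quotient $(w(t)-w(\theta t))/(1-\theta)$ is the weak solution with zero initial value and source
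\[
\frac{g(t)-\theta g(\theta t)}{1-\theta}+q(D)w(\theta t).
\]
Applying \eqref{mr1} and letting $\theta\uparrow1$, we obtain $|(t\partial_tw)_p|_4\lesssim\w$.

Let $x\le t$ and $G:=q(D)w+g$. Then $|G|\lesssim(t/x)^\sigma$ and $Q(D)G=-x\partial_tw=O((x/t)^{1-\sigma})$. Lemma~\ref{lem:ode}(a) gives $G=c(t)+O((x/t)^{1-\sigma})$ with $|c(t)|\lesssim1$, and $DG=O((x/t)^{1-\sigma})$. This proves the last claim.

As $Dw=O(x^{-\sigma})$ for fixed $t$, we have $Dw=\I_{-2}(G-g)=O(1)$ for $x\le t$. Together with $x|\partial_tw|\lesssim1$, this bounds the oscillation of $w_p$ on $\K'$ when $ex\le t/2$. For the other points, $\w\lesssim1$. Now \eqref{schauder} gives $[w]_p\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
\step{Change of variables}
We absorb the slowly varying diffusivity into the coordinate
\[
X(x):=\int_0^xF_*^{-4/3}\dd x'.
\]
Write $D_X:=X\partial_X$. Then $D=\chi D_X$, where
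\[
\frac1{\chi(x)}=\int_0^1\Big(\frac{F_*(sx)}{F_*(x)}\Big)^{-4/3}\dd s.
\]
All derivatives $D^k\log F_*$, $k\ge1$, are $O(\delta)$. Hence $\chi-1$ and all its $D_X$-derivatives are $O(\delta)$. Since $X=xF_*^{-4/3}/\chi$, we have
\begin{equation}\label{Xbounds}
\delta\big(1+\log^+(1/X)\big)\lesssim F_*,\qquad\frac x{1+x}\lesssim X^{1/2}.
\end{equation}
From here on, the norms, the weights, $\I_{-2}$, and $\mathcal S$ refer to the variables $(t,X)$, and $T\le1$.

Define $\rho$, $w$, and $J$ by
\[
H^{-1}=F_*^{-1/3}(1+\rho),\qquad\rho=\delta w/F_*,\qquad\G(v)=\delta\big(\tfrac23+J\big).
\]
The hypothesis gives $\|w^{(0)}\|_\infty\lesssim\eps$. Equation \eqref{eq} becomes $\partial_tw+\partial_X(\chi D_X+2)J=0$. The function
\[
\tilde J:=\chi J+\I_{-2}\big((2-2\chi-D_X\chi)J\big)
\]
satisfies $(D_X+2)\tilde J=(\chi D_X+2)J$. So we have to solve
\begin{equation}\label{fix32}
w=\mathcal S(w^{(0)},\mathcal M(w)),\qquad\mathcal M(w):=\tilde J-q(D_X)w.
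\end{equation}
Note that $Q(D_X)\mathcal M(w)=D_X(\chi D_X+2)J-P(D_X)w$ is a local expression. The nonlocal term therefore only has to be estimated pointwise. This is immediate, because $\I_{-2}$ preserves bounds by $\Lambda^2$ and by $\w\Lambda^2$.

\step{The nonlinearity}
Let $\Upsilon(\rho):=(1+\rho)^{-3}-1+3\rho$, so that $F=1+\delta L-3\delta w+F_*\Upsilon(\rho)$. Put
\[
Y:=\delta^{-1}D\big(F_*\Upsilon(\rho)\big)=\Upsilon'(\rho)Dw+\big(\Upsilon(\rho)-\rho\Upsilon'(\rho)\big)DL.
\]
From \eqref{G32} and $DL=-1/(1+x)$ we obtain
\begin{equation}\label{J}
J=q(D)w-\frac{x(3+2x)}{3(1+x)^2}-\frac13(D+2)Y+\frac{\delta(1+\rho)^3}{9F_*}\,(DL-3Dw+Y)^2.
\end{equation}
Let $w$ be complex with $\|w\|_\sharp\le r$, where $r$ is small. By \eqref{loggrowth} and \eqref{Xbounds},
\[
|\rho_p|_4\lesssim r,\qquad|(t\partial_t\rho)_p|_4\lesssim r\w.
\]
We estimate the contributions of the four terms of \eqref{J} to $\|\mathcal M(w)\|_\flat$.
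\begin{itemize}
\item The first differs from $q(D_X)w$ by $O(\delta)$ multiples of $D_Xw$ and $D_X^2w$. It contributes $O(\delta)$.
\item The second does not depend on $t$, and it is $O(\min\{1,X^{1/2}\})$ with all its $D_X$-derivatives. As $\Lambda^{-2}X^{1/2}\le t^{1/2}$, it contributes $O(T^{1/2}+\delta)$.
\item The third is at least quadratic in $\rho$, $Dw$, and their derivatives, with at most two derivatives in total. It contributes $O(r^2)$.
\item The fourth also has at most two derivatives in total, and it carries the factor $\delta$. It contributes $O(\delta)$.
\end{itemize}
When $t\partial_t$ is applied, it falls on one factor of a product and costs one weight $\w$, which the norm allows. Thus $\mathcal M$ is holomorphic on the ball of radius $r$, with
\[
\|\mathcal M(w)\|_\flat\lesssim T^{1/2}+\delta+r^2.
\]

\step{Existence}
Take $\eps:=r^2$ and $T:=r^4$. By Lemma~\ref{lem:log}, the right-hand side of \eqref{fix32} maps the ball of radius $r$ into a ball of radius $Cr^2$. For small $r$, Cauchy's estimate shows that it is a contraction of the ball of radius $r/2$. The fixed point is real and smooth, and $|\rho|\lesssim r$. We choose $r$ so small that $|\rho|\le\eps_0$, with $\eps_0$ from the last step below. Condition \eqref{flux} holds because $J$ is bounded for $X\le t$. The initial value is attained by \eqref{weak}, since $\delta w\dd X=(H^{-1}-F_*^{-1/3})\dd x$.

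\step{The contact line}
Lemma~\ref{lem:log} gives $(D+2)J=(D_X+2)\tilde J\to2c(t)$ as $x\downarrow0$, with $|c(t)|\lesssim r^2$. As $J$ is bounded near $x=0$, it follows that $J\to c(t)$. The right-hand sides of \eqref{vel} and \eqref{Zt} therefore both tend to
\[
\dot Z_0:=-2\delta\big(\tfrac23+c(t)\big).
\]
So $h$ solves \eqref{TFE}, and $|\dot Z_0+\frac43\delta|\le\frac13\delta$ for small $r$. As $x\downarrow0$, we have $F\to\infty$, while $DF=\delta(DL-3Dw+Y)$ stays bounded. By \eqref{G32}, $(D+2)DF\to\frac32\dot Z_0$. Hence $DF\to\frac34\dot Z_0$ and $F=(\frac34|\dot Z_0|+o(1))\log\frac1x$. The stated asymptotics follow from $h=x^2$ and $Z-Z_0=\int_0^xF^{-1/3}\dd x'$.

\step{Uniqueness}
Consider any solution with $|\rho|\le\eps_0$. Insert $F=F_*(1+\rho)^{-3}$ into \eqref{G32}. This shows that $F_*^{-1}\G(v)$ equals the expression $\G(\rho)$, formed with $D_X$, up to terms $c(\rho)\prod_iD_X^{k_i}\rho$ with $\sum k_i\le2$. These terms, among which the empty product occurs, have coefficients that are $O(\delta)$ with all derivatives. Since $F_*^{4/3}/x=1/(\chi X)$, the function $\rho$ solves \eqref{eq} in the variables $(t,X)$, up to such terms with $\sum k_i\le4$, divided by $X$.

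The proof of Lemma~\ref{lem:interior} now gives $K\le C(\eps_0+\delta)(1+K)$. Hence $|\rho_p|_4\lesssim\eps_0+\delta$ if $\eps_0$ and $\delta$ are small. Take $t_*=1$ in $\w$, so that $F_*\lesssim\w$. Then $\sup_p\w^{-1}|w_p|_4$ is finite, and $w$ satisfies \eqref{fix32}, again as in Lemma~\ref{lem:interior}.

Let $w,\tilde w$ be two such solutions with the same initial value. We have $F_*(\rho-\tilde\rho)=\delta(w-\tilde w)$, and the logarithmic derivatives of $F_*$ are $O(\delta)$. The above description of $F_*^{-1}\G(v)$ and \eqref{lip} therefore yield
\[
\sup_p\w^{-1}\{\mathcal M(w)-\mathcal M(\tilde w)\}_p\lesssim(\eps_0+\delta)\sup_p\w^{-1}|(w-\tilde w)_p|_4.
\]
By \eqref{mr1}, $w=\tilde w$ if $\eps_0$ and $\delta$ are small.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}
The restriction $n>1$ in \cite{GW} comes from the coercivity range of $P(D)$. Proposition~\ref{prop:res} uses only the position \eqref{roots} of the roots, and the sole point at which the operator is inverted explicitly is its injectivity step. The quotient by Gamma functions in that step is the classical Mellin--Barnes way of solving hypergeometric equations. Mellin transforms have been used for contact-line problems before, for instance by Kn\"upfer and Masmoudi \cite{KM}.

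Our results concern a one-dimensional substrate and a single contact line. In higher dimensions the tangential frequencies destroy the two-term recurrence for $\hat\phi$, and we have no substitute for it. Theorem~\ref{thm:log} is local in time. We do not know how the solutions at $n=\frac32$ continue if the contact line comes to rest.

\begin{thebibliography}{99}
\bibitem{Ang} S.~B. Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:91--107, 1990.
\bibitem{BGK} F.~Ben Belgacem, M.~V. Gnann, and C.~Kuehn. A dynamical systems approach for the contact-line singularity in thin-film flows. \emph{Nonlinear Anal.}, 144:204--235, 2016.
\bibitem{BPW} F.~Bernis, L.~A. Peletier, and S.~M. Williams. Source type solutions of a fourth order nonlinear degenerate parabolic equation. \emph{Nonlinear Anal.}, 18:217--234, 1992.
\bibitem{Coppel} W.~A. Coppel. \emph{Dichotomies in Stability Theory}. Lecture Notes in Mathematics 629, Springer, 1978.
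\bibitem{GGKO} L.~Giacomelli, M.~V. Gnann, H.~Kn\"upfer, and F.~Otto. Well-posedness for the Navier-slip thin-film equation in the case of complete wetting. \emph{J. Differential Equations}, 257:15--81, 2014.
\bibitem{GGO} L.~Giacomelli, M.~V. Gnann, and F.~Otto. Regularity of source-type solutions to the thin-film equation with zero contact angle and mobility exponent between $3/2$ and $3$. \emph{European J. Appl. Math.}, 24:735--760, 2013.
\bibitem{GKO} L.~Giacomelli, H.~Kn\"upfer, and F.~Otto. Smooth zero-contact-angle solutions to a thin-film equation around the steady state. \emph{J. Differential Equations}, 245:1454--1506, 2008. Corrigendum, with B.~Bringmann, 261:1622--1635, 2016.
\bibitem{G16} M.~V. Gnann. On the regularity for the Navier-slip thin-film equation in the perfect wetting regime. \emph{Arch. Ration. Mech. Anal.}, 222:1285--1337, 2016.
\bibitem{GP} M.~V. Gnann and M.~Petrache. The Navier-slip thin-film equation for 3D fluid films: existence and uniqueness. \emph{J. Differential Equations}, 265:5832--5958, 2018.
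\bibitem{GW} M.~V. Gnann and A.~C. Wisse. Classical solutions to the thin-film equation with general mobility in the perfect-wetting regime. arXiv:2310.20400.
\bibitem{John} D.~John. On uniqueness of weak solutions for the thin-film equation. \emph{J. Differential Equations}, 259:4122--4171, 2015.
\bibitem{KM} H.~Kn\"upfer and N.~Masmoudi. Well-posedness and uniform bounds for a nonlocal third order evolution operator on an infinite wedge. \emph{Comm. Math. Phys.}, 320:395--424, 2013.
\bibitem{KL} H.~Koch and T.~Lamm. Geometric flows with rough initial data. \emph{Asian J. Math.}, 16:209--235, 2012.
\bibitem{Palmer} K.~J. Palmer. Exponential dichotomies and transversal homoclinic points. \emph{J. Differential Equations}, 55:225--256, 1984.
\bibitem{Seis} C.~Seis. The thin-film equation close to self-similarity. \emph{Anal. PDE}, 11:1303--1342, 2018.
\bibitem{Simon} L.~Simon. Schauder estimates by scaling. \emph{Calc. Var. Partial Differential Equations}, 5:391--407, 1997.
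\bibitem{Sol} V.~A. Solonnikov. On boundary value problems for linear parabolic systems of differential equations of general form. \emph{Proc. Steklov Inst. Math.}, 83, 1965.
\bibitem{TC} R.~Taranets and M.~Chugunova. Contact-point behaviour and uniqueness of weak solutions to the thin-film equation. arXiv:2612.00506, 2026.
\bibitem{Walter} W.~Walter. An elementary proof of the Cauchy--Kowalevsky theorem. \emph{Amer. Math. Monthly}, 92:115--126, 1985.
\end{thebibliography}

\end{document}
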